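\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{theoremN}{Theorem}
\renewcommand{\thetheoremN}{\Alph{theoremN}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{examples}[lemma]{Examples}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand\bC{\mathbb C}
\newcommand\bP{\mathbb P}
\newcommand\bQ{\mathbb Q}
\newcommand\bR{\mathbb R}
\newcommand\bS{\mathbb S}
\newcommand\fg{\mathfrak g}
\newcommand\fa{\mathfrak a}
\newcommand\ol{\overline}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}
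\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\U}{U}

\title{Eigenframe rigidity and commutativity/spectrum preservers on Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the continuous maps from an arbitrary compact connected Lie group to its complexification that preserve commutativity and semisimple conjugacy classes, addressing a problem of Chirvasitu, Gogi\'c and Toma\v{s}evi\'c. Besides conjugations, partial transpositions and spectral selections there are infinite-dimensional families, carried by the simple factors of rank one, $\Spin(2m+1)$ and $G_2$. We also extend the Petek--\v{S}emrl theorem to all complex simple groups and Lie algebras of rank at least two, classify matrix-valued preservers on $\SO(n)$, $n\ge 5$ and $\Sp(m)$, $m\ge 3$, and determine the irreducible matrix Lie algebras whose only matrix-valued preservers are (transpose) conjugations.
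\end{abstract}

\section*{Introduction}

Preserver problems ask what a map between matrix spaces must look like once it respects a few invariants. A prominent answer with no linearity hypothesis is \v{S}emrl's \cite{Se}, sharpening joint work with Petek \cite{PS}: for $n\ge 3$, a continuous self-map of $M_n:=M_n(\bC)$ preserving commutativity and spectra (a \emph{CS preserver}) is a conjugation $\Ad_S:=S(-)S^{-1}$ or a transpose conjugation $\Ad_S\circ(-)^t$.

Chirvasitu, Gogi\'c and Toma\v{s}evi\'c \cite{CGT} reach the same conclusion for $M_n$-valued maps on $\GL_n(\bC)$, $\SL_n(\bC)$ and $\U(n)$. Their introduction ends by proposing the problem taken up here: extend the theory to other compact matrix Lie groups. Chirvasitu has since treated $\SU(n)$, where continuous diagonal selections of the spectrum also occur \cite{Ch-sel}, and matrices with constrained spectra \cite{Ch-curve,Ch-coll}. All of these results rest on the geometry of type $A$. For Lie algebras there are \emph{linear} theorems, on commutativity \cite{Wo} and on invariants \cite{Sc}, but we know of no nonlinear classification in the other types.

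The problem has two readings, and we consider both. One keeps the codomain $M_n$. The other is intrinsic: the codomain is a complex reductive group $G$ or its Lie algebra $\fg$, and $\phi$ preserves spectra if $x$ and $\phi(x)$ have $G$-conjugate semisimple parts. For $\GL_n(\bC)$ this says that characteristic polynomials are preserved.

The plan of attack comes from \cite{Ch-coll}, which builds on \cite{CGT,Ch-frame}. That paper splits a preserver into two pieces:
\begin{itemize}[wide]
\item a map on eigenframes, which is rigid but may involve an exotic symmetry called \emph{eversion};
\item a rearrangement of eigenvalues, controlled by the connectedness of the simple-spectrum locus.
\end{itemize}
Whether eversion gives a continuous preserver is then decided where eigenvalues collide, by the divided differences of complex conjugation. We supply a frame theorem valid for all root systems of rank at least two (Theorem \ref{th:frame}) and carry out this division in general. The following is an abridged form of Theorems \ref{th:cpct}, \ref{th:cplx}, \ref{th:rigid} and \ref{th:class}.

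\begin{theoremN}
\begin{enumerate}[(1),wide]
\item Let $K$ be any compact connected Lie group, with complexification $G$. Up to conjugation, the continuous CS preservers $K\to G$ are the products of three kinds of maps: admissible generalized partial transpositions; spectral selections, on simple direct factors that are simply connected or $\SO(2m+1)$; and twisted selections, on direct factors $\Spin(2m+1)$ or $G_2$.

\item If $G$ is complex simple of rank $\ge 2$, the continuous CS preservers $G\to G$ and $\fg\to\fg$ are the conjugations and transpose conjugations. The same holds for maps defined only on semisimple elements.

\item The continuous $M_n$-valued CS preservers on $\SO(n)$, $n\ge 5$ and on $\Sp(m)$, $n=2m\ge 6$ are the conjugations, the transpose conjugations and the diagonal selections.

\item \v{S}emrl's conclusion holds for $M_n$-valued maps on an irreducible complex Lie algebra $\fg\le M_n$, $n\ge 2$ if and only if $[\fg,\fg]$ is simple of rank $\ge 2$ and $\bC^n$ is a fundamental module with one-dimensional weight spaces.
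\end{enumerate}
\end{theoremN}

The maps in (1) are described in Definition \ref{def:maps}. Theorem \ref{th:rigid} also gives the counterpart of (4) for irreducible compact and complex groups. That counterpart is a full characterization when the derived group is simply connected; Remark \ref{re:limit} says what is left undecided otherwise.

\section{Frame rigidity and eigenvalue collision}\label{se:frame}

\begin{notation}
\begin{enumerate}[(1),wide]
\item $G$ is a connected complex reductive group with derived group $G'$ and maximal compact subgroup $K$. We fix a maximal torus $T$ such that $T_K:=T\cap K$ is a maximal torus of $K$, and a Borel subgroup $B\ge T$. The Weyl group is $W$, and $s_\alpha\in W$ is the reflection in a root $\alpha$. The subscript ``$ss$'' marks semisimple elements.

\item $L_\alpha$ is the centralizer in $G$ of $(\ker\alpha)^\circ$, and $K_\alpha:=L_\alpha\cap K$. In simply laced types all roots count as both long and short.

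\item \emph{Transposition} $(-)^t$ is the anti-automorphism of $G$ that fixes $T$ pointwise and exchanges the Chevalley generators $e_\alpha$, $f_\alpha$. These are chosen so that it preserves $K$.
\end{enumerate}
\end{notation}

Throughout this section $G'$ is simple of rank $\ge 2$ and $G\le\GL(V)$ is irreducible, with highest weight $\lambda$ restricting to the fundamental weight of $G'$ attached to a simple root $\gamma$. We identify $V$ with $\bC^n$ by an orthonormal weight basis in which the Chevalley generators are real. Then $K\le \U(n)$, transposition is the usual one, and $G$ is stable under entrywise conjugation. The weights in $W\lambda$ are called \emph{extreme}. We call $V$ \emph{thin} if, in addition to these standing assumptions, all weight spaces $V_\mu$ are one-dimensional.

\begin{examples}\label{ex:thin}
By \cite[Theorem 4.6.3]{Ho}, the non-trivial irreducible modules of simple Lie algebras with one-dimensional weight spaces are
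\begin{itemize}[wide]
\item the minuscule ones, all of whose weights are extreme;
\item the standard module of $\mathfrak{so}_{2m+1}$ and the $7$-dimensional module of $G_2$, whose weights are $0$ and the short roots;
\item the third fundamental module of $\mathfrak{sp}_6$, whose $14$ weights are $\pm\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3$ and $\pm\varepsilon_i$;
\item the symmetric powers of the standard $\mathfrak{sl}_m$-module, and their duals.
\end{itemize}
The thin modules are those in the first three items with rank $\ge 2$. By inspection they satisfy:
\begin{equation}\label{eq:inner}
\text{if $\nu$ is a non-extreme weight, then $\nu+\alpha$ is extreme for two non-proportional roots $\alpha$.}
\end{equation}
\end{examples}

We treat two target groups at once: either $H=G$ and $\gamma$ is long, or $H=\GL(V)$ and $V$ is thin. Let $C$ and $C_\alpha$ be the centralizers in $H$ of $T$ and $(\ker\alpha)^\circ$ respectively. In both cases
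\begin{equation}\label{eq:calpha}
\text{$C_\alpha$ preserves every $K_\alpha$-invariant subspace of $V$.}
\end{equation}
For $H=G$ this holds because $C_\alpha=L_\alpha$. For thin $V$ the $\alpha$-strings of weights span pairwise inequivalent irreducible $K_\alpha$-modules, and $C_\alpha$ is the corresponding block-diagonal group.

\begin{definition}
A \emph{frame map} on $\Gamma\in\{K,G\}$ is a continuous $\Theta:\Gamma\to H/C$ such that, for all $g\in\Gamma$,
\begin{enumerate}[(F1)]
\item $\Theta(g\dot w)=\Theta(g)\dot w$ for all $\dot w\in\Gamma$ normalizing $T$;
\item $\Theta(gu)\in\Theta(g)C_\alpha/C$ for all roots $\alpha$ and all $u\in L_\alpha\cap\Gamma$.
\end{enumerate}
\end{definition}

For $G=\GL(V)$ these are the symmetric linking-preserving maps of \cite{Ch-frame}, and the next statement reduces to the continuous complex case of \cite[Theorems 0.3 and 0.4]{Ch-frame}. Eversion is $g\mapsto (g^*)^{-1}$.

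\begin{theorem}\label{th:frame}
\begin{enumerate}[(1),wide]
\item Every frame map on $K$ is $k\mapsto SkC$ or $k\mapsto S\ol kC$ for some $S\in H$.
\item Every frame map on $G$ is $g\mapsto S\sigma(g)C$ for some $S\in H$, where $\sigma(g)$ is one of $g$, $\ol g$, $(g^t)^{-1}$, $(g^*)^{-1}$.
\end{enumerate}
\end{theorem}

In place of the fundamental theorem of projective geometry, the proof uses von Staudt's device of the group of projectivities of a line. Compare \cite{BK} for continuous homomorphisms of generalized polygons. We write $E_U$ for the orthogonal projection onto $U\le V$, and $P_\mu(g):=\Ad_{\Theta(g)}E_{V_\mu}$.

\begin{proof}[Proof of Theorem \ref{th:frame}(1)]
Let $X:=KV_\lambda=GV_\lambda\subseteq\bP V$. This is the quotient of $G$ by a maximal parabolic subgroup. The stabilizer of $V_\lambda$ in $K$ is generated by the $K_\beta$ for simple $\beta\ne\gamma$. By (F2) and \eqref{eq:calpha}, $P(kV_\lambda):=P_\lambda(k)$ is therefore a well-defined continuous family of rank-one idempotents on $X$. Write $\ell(x)$ for the range of $P(x)$ and $h(x)$ for its kernel. By (F1), $P(kV_\mu)=P_\mu(k)$ for all extreme $\mu$.

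\smallskip\noindent\textbf{(I): If $x,y\in X$ are orthogonal then $\ell(x)\le h(y)$.}
Write $y=kV_{\lambda^-}$ for the lowest weight $\lambda^-$. By the Bruhat decomposition $x\in kBV_{w\lambda}$ for some $w\in W$, and $w\lambda\ne\lambda^-$ because $x\perp y$. For a reduced expression $w=s_{\alpha_1}\cdots s_{\alpha_l}$, the closure of $BV_{w\lambda}$ in $X$ is $K_{\alpha_1}\cdots K_{\alpha_l}V_\lambda$. So $x=ku_1\cdots u_lV_\lambda$ with $u_j\in K_{\alpha_j}$.

Let $U_j$ be the span of $K_{\alpha_j}\cdots K_{\alpha_l}V_\lambda$. It is $K_{\alpha_j}$-invariant and contains $U_{j+1}$. Also $U_1\le V_{\lambda^-}^\perp$, since the latter space is $B$-invariant and contains $V_{w\lambda}$. Now (F2) and \eqref{eq:calpha} give $\ell(x)\le\Theta(k)U_1\le h(y)$.

\smallskip\noindent\textbf{(II): $\ell$ is holomorphic or antiholomorphic on each line.}
By \emph{lines} we mean the subspaces $L=k(V_\lambda\oplus V_{\lambda-\gamma})$, $k\in K$; they satisfy $\bP L\subseteq X$. The idempotent $Q(L):=P_\lambda(k)+P_{\lambda-\gamma}(k)$ does not change when $k$ is multiplied on the right by $K_\gamma$. It thus equals $P(y)+P(y')$ for every orthogonal pair $y,y'\in\bP L$. In particular, $\ell$ restricts to a non-constant map from $\bP L$ to the projective line $\bP(\operatorname{im}Q(L))$.

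Let $\Sigma\le\PGL(L)$ be the group of those $g$ with $\ell\circ g=g'\circ\ell$ on $\bP L$ for some M\"obius transformation $g'$. We claim that $\Sigma=\PGL(L)$.

Take a line $M$ close to $L$ and $x\in\bP L$. Put $y:=E_Mx$, and let $y'$ be its orthogonal complement in $M$. Then $x\perp y'$, so (I) gives $Q(M)\ell(x)=P(y)\ell(x)$. This space is non-zero because $Q(M)$ is close to $Q(L)$, so it is $\ell(E_Mx)$. Projecting back to $L$ in the same way,
\[
\ell(E_LE_Mx)=Q(L)Q(M)\ell(x).
\]
Hence $E_LE_M|_L\in\Sigma$.

Now choose a simple root $\beta$ adjacent to $\gamma$, and take $M=ku(V_\lambda\oplus V_{\lambda-\gamma})$ for $u\in K_\beta$ close to $1$. The group $K_\beta$ fixes $V_\lambda$ and moves $V_{\lambda-\gamma}$. So $E_LE_M|_L=\diag(1,c)$, and $c$ takes all values in some interval $(1-\delta,1]$. Taking powers and letting $k$ range over $kK_\gamma$, we find all positive invertible operators in $\Sigma$. By the polar decomposition they generate a normal subgroup of the simple group $\PGL_2(\bC)$. This proves the claim.

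Since $\Sigma$ is doubly transitive, the non-constant map $\ell|_{\bP L}$ is injective, and hence a homeomorphism of spheres. Choose coordinates in which it fixes $0,1,\infty$. It conjugates M\"obius transformations to M\"obius transformations. Looking at fixed points, it conjugates translations to translations and dilations to dilations. It is therefore a continuous field automorphism of $\bC$, which proves (II).

As $K$ is connected, the same alternative holds for all lines. After replacing $\Theta$ by the frame map $\ol\Theta$ if necessary, we may assume that $\ell$ is holomorphic on lines.

\smallskip\noindent\textbf{(III): $P(x)=\Ad_SE_x$ for some $S\in\GL(V)$.}
Let $\psi$ be a local affine coordinate of the map $g\mapsto\ell(gV_\lambda)$ on $G$. Consider the $Y\in\fg$ whose left-invariant antiholomorphic vector field annihilates the distribution $\psi$. They form a Lie subalgebra, which contains the stabilizer of $V_\lambda$. It also contains $f_\gamma$ by (II), because $G=KB$ permutes the lines. So it is all of $\fg$, and $\ell:X\to\bP V$ is holomorphic.

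The Picard group of $X$ is generated by $\mathcal O(1)$, and $\ell$ has degree one on lines, so $\ell^*\mathcal O(1)\cong\mathcal O(1)$. By the Borel--Weil theorem the sections of this bundle form $V^*$. Thus $\ell(x)=Sx$ for a linear operator $S$.

Since its class generates the Picard group, each hyperplane section $X\cap\bP(y^\perp)$ is a prime divisor, and it lies in no other hyperplane. By (I), then, $S(y^\perp)\le h(y)$ for $y\in X$, whereas $Sy\not\le h(y)$. It follows that $\ker S\le\bigcap_{y\in X}y^\perp=0$ and $h(y)=S(y^\perp)$.

\smallskip\noindent\textbf{(IV): Conclusion.}
Suppose $H=\GL(V)$, so that we may take $S=1$. Let $\nu$ be non-extreme, let $\alpha$ be as in \eqref{eq:inner}, and let $U$ be the span of the $\alpha$-string through $\nu$. For all $u\in K_\alpha$ the space $\Theta(k)U=\Theta(ku)U$ contains $kuV_{\nu+\alpha}$, so it equals $kU$. Intersecting over the two choices of $\alpha$ gives $\Theta(k)V_\nu=kV_\nu$. Hence $\Theta(k)=kC$.

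Suppose $H=G$, and translate so that $\Theta(1)=T$. We work modulo scalars. The subgroup of $G$ fixing every extreme $V_\mu$ is $T$, because it contains no root subgroup and $W$ acts faithfully on $W\lambda$. As $\gamma$ is long, $G$ is the identity component of the automorphism group of $X$ \cite{De}. The operator $S$ preserves $X$ and every extreme $V_\mu$, so it normalizes $G$ and centralizes $T$. It therefore acts on $G$ as conjugation by some $t\in T$. Then $\Theta(k)V_\mu=SkS^{-1}V_\mu=tkV_\mu$ for all extreme $\mu$, and $\Theta(k)=tkT$.
\end{proof}

To pass to $G$ we compare its different compact forms. Eversion enters through the next lemma, whose proof is the classical factorization of isometries into half-turns \cite{Fe}. Let $\iota_x$ denote the geodesic symmetry of hyperbolic $3$-space $\mathbb H^3$ at $x$.

\begin{lemma}\label{le:hyp}
Let $s:\mathbb H^3\to\PGL_2(\bC)$ be continuous, and suppose that $s_x^{-1}s_y$ fixes both endpoints of the geodesic $xy$ whenever $x\ne y$. Then either $s$ is constant, or $s_x^{-1}s_y=\iota_x\iota_y$ for all $x,y$.
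\end{lemma}
\begin{proof}
Let $x,y,z$ be non-collinear. The elements $g_1=s_x^{-1}s_y$, $g_2=s_y^{-1}s_z$, $g_3=s_z^{-1}s_x$ have product $1$. If one of them is trivial then the other two fix four points, and are trivial too.

Suppose none is trivial. Let $r_x,r_y$ be the half-turns about the normals to the plane $xyz$ at $x$ and $y$. Then $a:=g_1r_y$ swaps the endpoints of $xy$ and $b:=r_yg_2$ swaps those of $yz$, so both are involutions. As $ab=g_3^{-1}$, conjugation by $a$ inverts $g_3$, and $a$ permutes the endpoints of $zx$. If it fixed them then so would $b$, giving $a=b$ and $g_3=1$. So $a$ swaps the endpoints of both $xy$ and $zx$. Hence $a=r_x$ and $g_1=r_xr_y=\iota_x\iota_y$.

Thus $s_x^{-1}s_y\in\{1,\iota_x\iota_y\}$ for all $x\ne y$, and the space of such pairs is connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:frame}(2)]
Apply part (1) to each of the maps $k\mapsto\Theta(gk)$. By connectedness the same alternative holds for all $g$. Replacing $\Theta$ by $\ol\Theta$ if necessary, we have
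\[
\Theta(gk)=S(g)gkC,\qquad g\in G,\ k\in K.
\]
From now on we work modulo scalars. Then $S(g)\in H$ is determined by its action on a projective frame contained in $X$, so it is continuous and right $K$-invariant in $g$. For $A\in\fa:=i\Lie(T_K)$ set
\[
D_g(A):=g^{-1}S(g)^{-1}S(ge^A)g.
\]
If $k\in K$ commutes with $A$ then $\Theta(ge^Ak)=\Theta(gk)$, that is, $D_g(A)\in kCk^{-1}$. So $D_g(A)$ lies in $C$, and it commutes with $K_\alpha$ when $\alpha(A)=0$. Moreover $D_g(A+A')=D_g(A)D_{ge^A}(A')$. Consequently, for fixed $g$,
\begin{equation}\label{eq:ratio}
\text{the ratio of two entries of $D_g(A)$ on one $\alpha$-string depends only on $\alpha(A)$.}
\end{equation}

Put $U:=V_\lambda\oplus V_{\lambda-\gamma}$. The group $L_\gamma=K_\gamma e^{\fa}K_\gamma$ acts transitively on the space $\mathbb H^3$ bounded by $\bP U$, and $K_\gamma$ fixes a point $o$. For $l\in L_\gamma$ and $l'=lke^Ak'$ with $k,k'\in K_\gamma$ we have
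\[
g^{-1}S(gl)^{-1}S(gl')g=\Ad_{lk}D_{glk}(A).
\]
This operator preserves $U$. It is trivial on $\bP U$ if $lo=l'o$, since then $\gamma(A)=0$. Otherwise it fixes the endpoints of the geodesic through $lo$ and $l'o$. So Lemma \ref{le:hyp} applies to $s_{lo}:=g^{-1}S(g)^{-1}S(gl)g|_{\bP U}$. It yields $D_g(A)=e^{-2\epsilon A}$ on $\bP U$, with $\epsilon\in\{0,1\}$ independent of $A$ and, by continuity, of $g$.

Apply this to $g\dot w$ for all $\dot w\in N_K(T)$. We find that $D_g(A)e^{2\epsilon A}$ has equal entries at $w\lambda$ and $ws_\gamma\lambda$ for all $w$, and hence at all extreme weights. It is in fact scalar. For $H=G$ it lies in a finite subgroup of $T$, is continuous in $A$, and is trivial at $A=0$. For $H=\GL(V)$, normalize the extreme entries to be $1$. By \eqref{eq:inner} and \eqref{eq:ratio} every other entry is a function of $\alpha(A)$ for two non-proportional roots $\alpha$, so it is constant.

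Writing $g=ke^Ak'$, we obtain $S(g)=S(1)(gg^*)^{-\epsilon}$. Thus $\Theta(g)$ is $S(1)gC$ or $S(1)(g^*)^{-1}C$.
\end{proof}

Let $\kappa$ be the map on semisimple matrices that conjugates eigenvalues and keeps eigenspaces. The four maps $x=\Ad_gt\mapsto\Ad_{\sigma(g)}t$ are
\begin{equation}\label{eq:four}
x\mapsto x,\qquad x\mapsto\ol{\kappa(x)},\qquad x\mapsto x^t,\qquad x\mapsto\kappa(x)^*.
\end{equation}
As in \cite{Ni,CGT,Ch-coll}, a collision of three eigenvalues eliminates the second and the fourth.

\begin{proposition}\label{pr:coll}
The map $\kappa$ is unbounded near $1$ on $G'_{ss}$, and near $0$ on $\Lie(G')_{ss}$.
\end{proposition}
\begin{proof}
Let $\beta$ be a simple root adjacent to $\gamma$. Choose a regular $A\in\Lie(T\cap G')$ with $\beta(A)/\gamma(A)\notin\bR$. For $\delta>0$ the element $Y_\delta:=\delta^3A+\delta(f_\gamma+f_\beta)$ is conjugate to $\delta^3A$, so it is semisimple.

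The weights $\lambda$, $\lambda-\gamma$, $\lambda-\gamma-\beta$ have multiplicity one, and the sum of the remaining weight spaces is $Y_\delta$-invariant. On the quotient, $Y_\delta$ is bidiagonal with subdiagonal entries $\delta$ and diagonal $\delta^3\mathbf a$, where $\mathbf a\in\bC^3$ consists of three non-collinear numbers. The corner entry of a function $p$ of this matrix is $\delta^2p[\delta^3\mathbf a]$, the bracket denoting the second divided difference.

For $p(z)=\ol z$ this entry is $c/\delta$, with $c=p[\mathbf a]\ne0$ by non-collinearity. For $p(z)=e^{\ol z}$ it is $c/\delta+O(\delta^2)$. So $\kappa(Y_\delta)$ and $\kappa(e^{Y_\delta})$ are unbounded as $\delta\to0$.
\end{proof}

\section{Group-valued preservers and spectral selections}\label{se:group}

Now $K$ is an arbitrary compact connected Lie group, and spectrum preservation has its intrinsic meaning. The group $K$ is finitely covered by the product of its connected center with simply connected simple groups $\widetilde K_i$. Let $F\le\prod_iZ(\widetilde K_i)$ be the kernel of $\prod_i\widetilde K_i\to K$.

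\begin{definition}\label{def:maps}
\begin{enumerate}[(1),wide]
\item A \emph{partial transposition} of $K$, $G$ or $\fg$ is induced by transposing some of the simple factors of the cover and leaving everything else fixed. It is \emph{admissible} if $F$ is stable under inverting the coordinates of the transposed factors.

A \emph{generalized} partial transposition of $K$ may instead act on each $\widetilde K_i\cong\SU(2)$ to which $F$ projects trivially by $\Ad_kt\mapsto\Ad_{\Theta(k)}t$. Here $\Theta:\SU(2)\to\SL_2(\bC)/T$ is any continuous map satisfying (F1).

\item Let $K$ be simple. If it is simply connected, let $\Delta$ be the open fundamental alcove. If it is $\SO(2m+1)$, let $\Delta$ be the half-alcove of rotation angles $\pi>\theta_1>\cdots>\theta_m>0$. In both cases $\exp\ol\Delta$ meets each conjugacy class exactly once. The \emph{selection} of $K$ is the continuous map $\Ad_kt\mapsto t$, $t\in\exp\ol\Delta$.

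\item Let $K$ be $\Spin(2m+1)$, $m\ge1$, acting on $\bR^d=\bR^{2m+1}$, or $G_2$ acting on $\bR^d=\bR^7$. Let $v$ be the line fixed pointwise by $T_K$, and $\alpha_s$ the unique short simple root. Each continuous $\vartheta:\bP(\bR^d)\to L_{\alpha_s}/T$ defines a \emph{twisted selection}
\begin{equation}\label{eq:twist}
\Ad_kt\longmapsto\Ad_{\vartheta(kv)}t,\qquad k\in K,\ t\in\exp\ol\Delta.
\end{equation}
\end{enumerate}
\end{definition}

\begin{theorem}\label{th:cpct}
Up to conjugation by $G$, the continuous CS preservers $K\to G$ are precisely the products $\phi_0\times\cdots\times\phi_r$ over direct decompositions $K=K_0\times\cdots\times K_r$, $r\ge0$, in which
\begin{itemize}[wide]
\item $\phi_0$ is an admissible generalized partial transposition of $K_0$;
\item for $j\ge1$ the group $K_j$ is simple, and $\phi_j$ is a selection or a twisted selection.
\end{itemize}
\end{theorem}

For example, $\SO(2m)$ with $m\ge3$ admits only conjugations and transpose conjugations. The groups $\SO(2m+1)$, $F_4$ and $E_8$ also admit the selection, while $G_2$ carries an infinite-dimensional family.

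We first separate frames from eigenvalues. The statement covers two settings, so as to serve in Section \ref{se:matrix} as well. Either $\phi$ is $G$-valued and $H=G$, or $\phi$ is $M_n$-valued, $G\le\GL_n(\bC)$ is thin and $H=\GL_n(\bC)$. In both, $C$ is a maximal torus of $H$. Call $t\in T$ \emph{generic} if its centralizer in $H$ is $C$.

\begin{proposition}\label{pr:sep}
Let $\phi$ be a continuous CS preserver on $\Gamma_{ss}$, where $\Gamma\in\{K,G\}$, and fix a generic $t_0\in T\cap\Gamma$. There are continuous maps $\Theta:\Gamma\to H/C$ and $f:T\cap\Gamma\to C$, and a homomorphism $\chi$ from $W$ to the Weyl group of $H$, such that
\[
\phi(\Ad_gt)=\Ad_{\Theta(g)}f(t),\qquad\Theta(g\dot w)=\Theta(g)\chi(w),\qquad f(wt)=\chi(w)f(t).
\]
Moreover:
\begin{enumerate}[(a),wide]
\item $f=\id$ on the closure of the component of $t_0$ in the generic part of $T\cap\Gamma$;
\item if $\alpha(t)=1$ and $u\in L_\alpha\cap\Gamma$, then $\chi(s_\alpha)$ and $\Theta(g)^{-1}\Theta(gu)$ centralize $f(t)$;
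\item if $f=\id$, as is always the case for $\Gamma=G$, then $\Theta$ satisfies (F1) and (F2).
\end{enumerate}
The statement for $\Gamma=G$ also holds for maps on $\fg_{ss}$, with tori replaced by their Lie algebras.
\end{proposition}
\begin{proof}
Since $t_0$ is generic, $\phi(\Ad_gt_0)=\Ad_{\Theta(g)}t_0$ for a unique $\Theta(g)\in H/C$, continuous in $g$. Commutativity preservation gives $\phi(\Ad_gt)=\Ad_{\Theta(g)}f_g(t)$ with $f_g(t)\in C$. Spectrum preservation confines $f_g(t)$ to a finite set, so it does not depend on $g$.

Define $\chi(w)$ by $f(wt_0)=\chi(w)t_0$. Computing $\phi(\Ad_{g\dot w}t)$ in two ways, first for $t=t_0$ and then in general, gives the two equivariance identities. The first of them makes $\chi$ a homomorphism.

For generic $t$, the element $f(t)$ is one of the pairwise distinct translates of $t$ by the Weyl group of $H$. This gives (a). Claim (b) follows from $s_\alpha t=t=\Ad_ut$. Finally, (c) follows from (a) and (b), because the generic part of the complex torus $T$ is Zariski open, hence connected and dense.
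\end{proof}

Rank-one factors need one further fact. It is a consequence of \cite[Theorem 0.3]{Ch-frame}, by which a continuous permutation-equivariant map from orthogonal line triples of $\bR^3$ to spanning line triples of $\bC^3$ is induced by a linear injection, provided it preserves equality of partial sums.

\begin{lemma}\label{le:rk1}
Let $q$ be a continuous map from the sphere $\bS^2=\{\det=1\}\subset\mathfrak{su}(2)$ to $\{\det=1\}\subset\mathfrak{sl}_2(\bC)$. If the images of perpendicular vectors always commute or anticommute, then $q$ is constant, a conjugation or a transpose conjugation.
\end{lemma}
\begin{proof}
The perpendicular pairs form a connected space, so one alternative holds throughout. Commuting images agree up to sign, and any two vectors have a common perpendicular, so in the first case $q$ is constant.

In the second case $q$ sends orthogonal bases to orthogonal bases of $(\mathfrak{sl}_2(\bC),\det)$. By the result just recalled, it agrees projectively with a linear map preserving orthogonality. Hence $q\in\mathrm O_3(\bC)=\pm\Ad(\SL_2(\bC))$, and the negative sign gives the transpose conjugations.
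\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cpct}]
\textbf{(I): The listed maps are continuous CS preservers.}
Two elements of $K$ commute exactly when their lifts have commutator in $F$. Transposition inverts central commutators. Commuting elements of $\SU(2)$ share a maximal torus, so the additional rank-one maps keep them commuting. Furthermore every element of $F$ is a commutator, as is every element of a compact connected semisimple group \cite{Go}. So a generalized partial transposition preserves commutativity \emph{if and only if} it is admissible.

Selections have commutative range. Consider \eqref{eq:twist}. There $K$ is simply connected, so the centralizer of $t$ is generated by $T_K$ and the $K_\alpha$ for the walls of $\Delta$ through $t$. If $\alpha_s(t)=1$, the value of the map is $t$. Otherwise all these walls belong to long roots, so the centralizer fixes $v$. Thus the map is well defined. It is continuous because $K\times\exp\ol\Delta\to K$ is a quotient map. Commuting elements lie in one torus $\Ad_kT_K$, and since $N_K(T)$ fixes $v$, their images lie in $\Ad_{\vartheta(kv)}T$.

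\smallskip\noindent\textbf{(II): A fundamental region.}
Conversely, let $\phi$ be given. Normal subgroups of $K$ isomorphic to some $\SO(2m+1)$ are centerless, and hence are direct factors. Let $\Delta\subset\Lie(T_K)$ be the product of their half-alcoves, the alcoves of the other simple factors, and the center of $\Lie(K)$. Then $W\exp\ol\Delta=T_K$.

Let $\Pi$ be the stabilizer of $\Delta$ in $W\ltimes\ker\exp$. For $x\in\Delta$, the element $\exp x$ is generic unless a non-trivial element of $\Pi$ fixes $x$. No such element fixes a hyperplane. Otherwise it would act on a single alcove and transpose two of its walls. By inspection of the extended Dynkin diagrams this happens only for a factor $\SO(2m+1)$, whose alcove has already been halved.

The generic points of $\Delta$ therefore form a connected dense set. Apply Proposition \ref{pr:sep} with $t_0\in\exp\Delta$. We get $f=\id$ on $\exp\ol\Delta$, and then by (b)
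\begin{equation}\label{eq:simple}
\chi(s_\alpha)\in\{1,s_\alpha\},\qquad\Theta(kK_\alpha)\subseteq\Theta(k)L_\alpha/T\qquad\text{for simple }\alpha.
\end{equation}
In particular $\Theta:K/T_K\to G/T$ is a product of maps, one for each simple factor.

\smallskip\noindent\textbf{(III): On each simple factor, $\chi$ is trivial or the identity.}
Work on one factor and suppose that $\chi(s_\alpha)=s_\alpha$ for some simple $\alpha$. The space $L_\alpha/T$ of ordered pairs of distinct points of $\bP^1$ is equivariantly homotopy equivalent to $\bS^2$ with its antipodal map. By Borsuk's theorem, $\Theta$ has odd degree on the sphere $K_\alpha/T_K$. So the image of $\Theta^*$ in the irreducible $W$-module $H^2(K/T_K;\bQ)$ is a non-zero submodule, and hence is everything. The kernel of $\chi$ acts trivially on this image. Thus $\chi$ is injective, and $\chi=\id$ by \eqref{eq:simple}.

\smallskip\noindent\textbf{(IV): The factors with trivial $\chi$ split off.}
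Let $w$ be the linear part of an element of $\Pi$. For generic $t\in\exp\Delta$ we have $wt\in\exp\Delta$, so $wt=f(wt)=\chi(w)t$ and $w=\chi(w)$. Hence $\Pi$ acts trivially on the alcove of any factor with trivial $\chi$. Unless that factor is $\SO(2m+1)$, this says that $\ker\exp$ projects into its coroot lattice. It is then a simply connected direct factor.

Call the factors with trivial $\chi$ $K_1,\dots,K_r$, and let $K_0$ be their complement. Then $\phi=\phi_0\times\cdots\times\phi_r$, and we may treat each piece separately.

\smallskip\noindent\textbf{(V): The case $K=K_0$.}
Here $f=\id$. The spaces $K/T_K$ and $G/T$ are unaffected by isogenies. So Theorem \ref{th:frame}(1) applies to each factor of rank $\ge2$, through the fundamental module of a long simple root. It shows that $\phi$ is a conjugation or a transpose conjugation on that factor.

If $F$ projects non-trivially to a factor $\SU(2)$, every anticommuting pair there extends to a pair with commutator in $F$. Its images then commute or anticommute. By Lemma \ref{le:rk1} and (F1), $\phi$ is a (transpose) conjugation on this factor too. So $\phi$ is conjugate to a generalized partial transposition, which is admissible by (I).

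\smallskip\noindent\textbf{(VI): The case $K=K_j$, $j\ge1$.}
Now $\Theta$ is right $N_K(T)$-invariant, and we normalize $\Theta(1)=T$. By \eqref{eq:simple},
\[
\Theta(kK_{\alpha'})\subseteq\Theta(k)L_\alpha/T
\]
whenever $\alpha$ is simple and $\alpha'$ is any root of the same length. The $K_{\alpha'}$ for short $\alpha'$ generate $K$. So $\Theta(K)\subseteq L_\alpha/T$ for every short simple $\alpha$. If there are two such roots then $\Theta$ is constant and $\phi$ is the selection.

Otherwise the type is $B_m$, $m\ge1$, or $G_2$, and $\Theta$ takes values in $L_{\alpha_s}/T$. It is then right invariant under $K_{\alpha'}$ for all roots $\alpha'$ longer than $\alpha_s$. These groups and $N_K(T)$ generate the stabilizer of $v$, so $\phi$ has the form \eqref{eq:twist}.

It remains to see that $\vartheta$ is constant when $K=\SO(2m+1)$. For $m=1$, half-turns about perpendicular axes commute. So Lemma \ref{le:rk1} applies to $\vartheta$, viewed as an even map on $\bS^2$, and shows that it is constant. For $m\ge2$, any two perpendicular lines are the axes of commuting elements
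\begin{equation}\label{eq:pair}
\diag(1,-1,-1,R),\qquad\diag(-1,1,-1,R),
\end{equation}
where $R\in\SO(2m-2)$ has simple eigenvalues different from $\pm1$. Both are conjugate to one $t\in\exp\ol\Delta$ with $\alpha_s(t)\ne\pm1$, whose centralizer in $L_{\alpha_s}$ is $T$. The two values of $\vartheta$ therefore agree up to $s_{\alpha_s}$. Any two lines have a common perpendicular, so $\vartheta$ has finite range and is constant.
\end{proof}

Over $\bC$ the selections disappear, and it is eversion that has to be excluded.

\begin{theorem}\label{th:cplx}
Let $G$ be connected reductive with no simple factor of rank one. Up to conjugation, the continuous $G$-valued CS preservers on $G_{ss}$ or $G$ are precisely the admissible partial transpositions. The $\fg$-valued ones on $\fg_{ss}$ or $\fg$ are precisely the partial transpositions.
\end{theorem}
\begin{proof}
Semisimple elements are dense, so it suffices to consider them. By Proposition \ref{pr:sep}, $f=\id$ and $\Theta$ is a product of frame maps, one for each simple factor. By Theorem \ref{th:frame}(2), $\phi$ is conjugate on each factor to one of the maps \eqref{eq:four}. Local boundedness is unaffected by finite covers, so Proposition \ref{pr:coll} rules out the two that involve $\kappa$. Admissibility is necessary and sufficient in the group case, as in step (I) above. On $\fg$ every partial transposition preserves commutativity.
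\end{proof}

\section{Matrix-valued preservers}\label{se:matrix}

From now on the codomain is $M_n$ and spectra are sets of eigenvalues. A subset of $M_n$ is \emph{rigid} if all its continuous CS preservers are conjugations or transpose conjugations. A \emph{diagonal selection} is a conjugate of a continuous diagonal-valued map that lists the eigenvalues of its argument. Such maps exist on $\SU(n)$ \cite[\S1]{CGT}, and hence on its subgroups.

\begin{theorem}\label{th:rigid}
Let $G\le\GL_n(\bC)$, $n\ge2$ be connected, reductive and irreducible on $V=\bC^n$.
\begin{enumerate}[(1),wide]
\item Each of $\fg$ and $\fg_{ss}$ is rigid if and only if $V$ is thin.
\item If $V$ is thin then $G$ and $G_{ss}$ are rigid. In that case $K$ is rigid if and only if it contains the scalars $\U(1)$ and $V$ is minuscule or the third fundamental module of $\Sp(3)$.
\item If $V$ is not thin and $G'$ is simply connected, none of $K$, $G_{ss}$, $G$ is rigid.
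\end{enumerate}
\end{theorem}
\begin{proof}
\textbf{(I): Thin $V$, complex domains.}
Combine Proposition \ref{pr:sep}, Theorem \ref{th:frame}(2) and Proposition \ref{pr:coll}, now with $H=\GL(V)$.

\smallskip\noindent\textbf{(II): Thin $V$, compact domains.}
If $K$ does not contain $\U(1)$ then it is semisimple, lies in $\SU(n)$, and has a diagonal selection. If $K=\U(1)\times K'$ with $K'=\SO(2m+1)$ or $G_2$, multiply a diagonal selection on $K'$ by the scalar coordinate. By Examples \ref{ex:thin}, this leaves the groups claimed to be rigid. For these it is enough to show that $f=\id$ in Proposition \ref{pr:sep}, and then apply Theorem \ref{th:frame}(1).

Each diagonal entry $f_\mu:T_K\to\U(1)$ is a continuous selection from finitely many characters, so it is Lipschitz. It is homotopic to a unique character $[f_\mu]$. The derivative of a Lipschitz real function on $T_K$ has mean zero, so $[f_\mu]$ is the mean logarithmic derivative of $f_\mu$. In additive notation,
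\[
[f_\mu]=\sum_\nu m_{\mu\nu}\,\nu,\qquad m_{\mu\nu}:=\text{Haar measure of }\{f_\mu=\nu\}.
\]
The matrix $(m_{\mu\nu})$ is doubly stochastic, because $f$ permutes the entries of each generic $t$.

In particular $[f_\mu]$ lies in the convex hull of the weights, and it agrees with $\lambda$ on $Z(K)=\U(1)$. So it differs from $\lambda$ by an element of the root lattice, and is itself a weight of $V$. The multiset of the $[f_\mu]$ has $n$ elements and is $W$-invariant, since $f(wt)=\chi(w)f(t)$. The weights form either one orbit, or two orbits of sizes $8$ and $6$ with $n=14$. Either way, the multiset contains each weight exactly once. Equality therefore holds in
\[
\sum_\mu\|[f_\mu]\|^2\le\sum_{\mu,\nu}m_{\mu\nu}\|\nu\|^2=\sum_\nu\|\nu\|^2.
\]
By strict convexity each $f_\mu$ equals a single weight almost everywhere, and hence everywhere. Evaluating at $t_0$ gives $f_\mu=\mu$.

\smallskip\noindent\textbf{(III): Non-thin $V$.}
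By Examples \ref{ex:thin}, one of the following cases occurs. In each we build a preserver on $G$ whose restriction to $K$ is not a (transpose) conjugation, and a counterpart on $\fg$.

\emph{Some weight space has dimension $\ge2$.} Let $N\ne0$ be a nilpotent operator on that space, extended by zero on the other weight spaces. Let $T^{\rm reg}$ consist of the elements of $T$ with centralizer $T$ in $G$. Choose an open neighborhood $O$ of the base point of $G/T$, disjoint from its non-trivial $W$-translates, with a continuous section $s:O\to G$. Then $(o,t)\mapsto\Ad_{s(o)}t$ is an open embedding $O\times T^{\rm reg}\to G$.

For a compactly supported continuous function $b$ on $O\times T^{\rm reg}$, put
\[
\phi(\Ad_{s(o)}t):=\Ad_{s(o)}\big(t+b(o,t)N\big),
\]
and let $\phi$ be the identity elsewhere. Everything in $G$ that commutes with $\Ad_{s(o)}t$ lies in $\Ad_{s(o)}T$, and is sent into the commutative set $\Ad_{s(o)}(T+\bC N)$. So $\phi$ is a CS preserver. For suitable $b$ it takes a non-diagonalizable value on $K$. The same construction works on $\fg$.

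\emph{$G'$ is not simple.} Write $V=V_1\otimes V_2$ accordingly, and transpose the second factor. This preserves spectra. It preserves commutativity on $\fg$, and also on $G$ when $G'$ is simply connected, because $G'$ is then the direct product of its simple factors. It is neither a homomorphism nor an anti-homomorphism.

\emph{$V=\Sym^k\bC^m$ with $k\ge2$.} The dual module gives a conjugate subgroup, so needs no separate treatment. Put
\[
\phi(\Sym^kg):=\bigoplus_j\Lambda^{k-2j}(g)\otimes\Sym^j(g^2),\qquad g\in\GL_m(\bC).
\]
This is well defined, being homogeneous of degree $k$. It preserves characteristic polynomials because
\[
\prod_i(1-x_iz)^{-1}=\prod_i(1+x_iz)\prod_i(1-x_i^2z^2)^{-1}.
\]
If $G'$ is simply connected then $\Sym^k$ is faithful on $\SL_m(\bC)$, so commuting elements have commuting lifts and $\phi$ preserves commutativity. The derivative of $\phi$ at $1$ is always a CS preserver on $\fg$. It contains the tensor factor $2\Sym^j(-)$ with $j=\lfloor k/2\rfloor\ge1$, so it is neither a homomorphism nor an anti-homomorphism.

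\emph{$n=2$.} The failure of rigidity in this size is well known \cite{PS}. Let $x_0$ be the traceless part of $x$. Fix the scalars, and conjugate every other $x$ by $u(\bC x_0)$ for a continuous $u:\bP(\mathfrak{sl}_2(\bC))\to\U(2)$. Take $u=1$ outside a small set, on which some element of $\SU(2)$ is moved.
\end{proof}

\begin{remark}\label{re:limit}
The proof of (3) does use simple connectivity. On $\U(3)\otimes\U(3)$, for instance, transposing one factor does not preserve commutativity. We do not decide rigidity for the groups whose derived group is not simply connected and whose module is not thin but has one-dimensional weight spaces.
\end{remark}

For the classical compact groups, the failure of rigidity comes only from selections.

\begin{theorem}\label{th:class}
Let $K$ be $\SO(n)$, $n\ge5$ or $\Sp(m)$, $n=2m\ge6$. The continuous CS preservers $K\to M_n$ are precisely the conjugations, the transpose conjugations and the diagonal selections.
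\end{theorem}

The twisted selections of $\Sp(2)\cong\Spin(5)$ show that this group cannot be included.

\begin{proof}
Set $m=\lfloor n/2\rfloor$. The weights are $\pm\varepsilon_j$, together with $0$ if $n$ is odd, and $\gamma=\varepsilon_1-\varepsilon_2$. Apply Proposition \ref{pr:sep} with $t_0$ in the region $\pi>\theta_1>\cdots>\theta_m>0$, so that $f=\id$ on its closure. For $\SO(2m)$ there is also the mirror region $\theta_m<0$. On it, by continuity across $\theta_m=0$, either $f=\id$ or $f$ exchanges the entries at $\pm\varepsilon_m$. Call the latter the \emph{folded} case.

For a simple root $\alpha$, partition the weights into \emph{$\alpha$-blocks} according to which entries of $f(t)$ coincide at a general point of the $\alpha$-wall of these regions. The blocks are the $\alpha$-strings, with one exception: in the folded case the blocks for $\varepsilon_{m-1}+\varepsilon_m$ are the strings for $\varepsilon_{m-1}-\varepsilon_m$. By Proposition \ref{pr:sep}(b), the permutation $\chi(s_\alpha)$ preserves each $\alpha$-block, and the sum of the $P_\mu$ over a block is right $K_\alpha$-invariant. For $\alpha\ne\gamma$ the weights $\pm\varepsilon_1$ form singleton blocks.

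\smallskip\noindent\textbf{(I): $\chi(s_\gamma)$ moves one of $\pm\varepsilon_1$.}
The two cases are alike, so suppose it moves $\varepsilon_1$. Consider the line bundle $\operatorname{im}P_{\varepsilon_1}$ on $K/T_K$. It has odd degree on $K_\gamma/T_K$ by Borsuk's theorem, and it is trivial on $K_\alpha/T_K$ for the other simple $\alpha$. Its Chern class is thus a non-zero multiple of $\varepsilon_1$.

If $\chi(w)\varepsilon_1=\varepsilon_1$, this bundle is $w$-invariant, so $w\varepsilon_1=\varepsilon_1$. The converse follows from the singleton blocks. Hence $j(w\varepsilon_1):=\chi(w)\varepsilon_1$ is a well-defined injection on the extreme weights. It fixes $\varepsilon_1$, and $j(s_\alpha\mu)$ lies in the $\alpha$-block of $j(\mu)$.

If $j$ fixes $\mu$ and $\{\mu,s_\alpha\mu\}$ is a two-element $\alpha$-block, then $j$ fixes $s_\alpha\mu$. So $j$ fixes $\varepsilon_1,\dots,\varepsilon_m$. The folded case would give $j(-\varepsilon_m)=\varepsilon_m$, and is therefore impossible. For odd $n$ we cannot have $j(-\varepsilon_m)=0$, because $0$ is a singleton block for $\varepsilon_{m-1}-\varepsilon_m$, whose reflection moves $-\varepsilon_m$. Thus $j$ fixes $-\varepsilon_m$ in all cases, and then all the remaining extreme weights.

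So $\chi$ is the natural action of $W$ and $f=\id$. Theorem \ref{th:frame}(1) shows that $\phi$ is a conjugation or a transpose conjugation.

\smallskip\noindent\textbf{(II): $\chi(s_\gamma)$ fixes both of $\pm\varepsilon_1$.}
Now $P_{\pm\varepsilon_1}$ are right invariant under $N_K(T)$ and under $K_\alpha$ for all simple $\alpha\ne\gamma$. By the bounds on $n$, one such $\alpha$ is short. These groups therefore generate $K$, and $P_{\pm\varepsilon_1}$ are constant.

The only non-singleton $\gamma$-blocks are $\pm\{\varepsilon_1,\varepsilon_2\}$, so $\Theta$ is right $K_\gamma$-invariant. By equivariance it is invariant under all $W$-conjugates of $K_\gamma$. These generate $K$ unless $n$ is odd, so $\Theta$ is constant for even $n$.

For odd $n$ we conclude that the unordered family $\{P_\mu(k)\}$ depends only on the axis $kv$. The commuting elements \eqref{eq:pair} are conjugate to a point with $\theta_1=\pi$ in the closure of our region. The rank-one spectral idempotents of their images are thus the respective $P_\mu$, $\mu\ne\pm\varepsilon_1$. These two families commute and have the same sum, so they coincide. Perpendicular axes therefore give the same unordered family, and hence so do all axes. By connectedness $\Theta$ is again constant.

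In all cases $\phi(\Ad_kt)=\Ad_Sf(t)$ for a fixed $S$, which is a diagonal selection.
\end{proof}

\end{document}
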